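\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Distinguished Sets of Least Size\\ in Semi-simple Lie Algebras}
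\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
A distinguished set of a Lie algebra is a finite spanning set that the Lie bracket reproduces up to scalars. Chen and Gharesifard proved that every semi-simple real Lie algebra has one. We determine exactly which of these algebras have a distinguished \emph{basis}, and we compute the least size of a distinguished set for every compact simple Lie algebra. It follows that the least size always lies between the dimension and $48/13$ times the dimension, and that both bounds are attained.
\end{abstract}

\section{Introduction and Main Results}

Throughout, $\g_0$ is a semi-simple real Lie algebra, $\g$ is its complexification, and $\kappa$ is the Killing form. Proportional elements of a set are counted once, and we rescale them freely.

\begin{definition}
A finite set $S\subset\g_0\setminus\{0\}$ is {\bf closed} if the bracket of any two of its elements is a real multiple of an element of $S$. A closed spanning set is {\bf distinguished} if each of its elements is proportional to a nonzero bracket of two of its elements. We write $\mu(\g_0)$ for the least size of a distinguished set.
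\end{definition}

The nonzero brackets of a closed spanning set form a closed spanning subset. So a closed spanning set that is minimal under inclusion, for instance a closed basis, is distinguished.

These sets arise in the control of ensembles of systems on Lie groups~\cite{Chen}. The main theorem of~\cite{CG} says that $\mu(\g_0)$ is finite. We sharpen it as follows.

\begin{theorem}\label{thm:main}
For every semi-simple real Lie algebra,
\[
\dim\g_0\le\mu(\g_0)\le\tfrac{48}{13}\dim\g_0,
\]
and the constant $\frac{48}{13}$ is best possible. Equality holds on the left if and only if every simple ideal of $\g_0$ is isomorphic to one of the following:
\begin{enumerate}
\item $\so(p,q)$, $\so(n,\C)$, or $\sl(n,\C)$;
\item $\su(p,q)$, where $p=q$ or $|p-q|$ is a power of two that divides $p+q$;
\item $\sl(3,\R)$;
\item $\sl(N,\R)$, $\su^*(N)$, $\so^*(N)$, $\spp(N,\R)$, $\spp(N)$, $\spp(N,N)$, or $\spp(N,\C)$, where $N$ is a power of two.
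\end{enumerate}
\end{theorem}

Here $1$ is a power of two, $\spp(N,\R)$ and $\spp(N,\C)$ have rank $N$, and $\su^*(N)$ and $\so^*(N)$ consist of complex $N\times N$ matrices.

\begin{theorem}\label{thm:compact}
For compact simple $\g_0$, the number $\mu(\g_0)$ is given by Table~\ref{tab}.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
$\g_0$ & $\mu(\g_0)$\\ \hline\hline
$\so(n)$ & $n(n-1)/2$\\ \hline
$\su(n)$, $n$ a power of two & $n^2-1$\\ \hline
$\su(n)$, other $n$ & $3n(n-1)/2$\\ \hline
$\spp(n)$ & $n(4n-2d+n/d)$\\ \hline
$G_2,\ F_4,\ E_6,\ E_7,\ E_8$ & $21,\ 192,\ 108,\ 189,\ 360$\\ \hline
\end{tabular}
\caption{Least sizes. Here $d$ is the largest power of two dividing $n$.}\label{tab}
\end{table}

We do not determine $\mu$ for the noncompact simple algebras outside the list of Theorem~\ref{thm:main}.

A closed basis is called \emph{nice} if bracketing with a fixed basis element never sends two basis elements to the same line~\cite{LW,DG}. Krishnan~\cite{Kr} asked which semi-simple Lie algebras other than $\so(n)$ have a nice basis. The bases below are nice, so Theorem~\ref{thm:main} answers her question.

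These bases come from known group gradings with one-dimensional components~\cite{PZ,EK,HLL}. The difficulty is to show that no other algebra has a closed basis. A decomposition compatible with the bracket need not be a group grading~\cite{El}, so the classification of gradings does not apply directly. Earlier results assume more structure. Sozutov~\cite{So} treats bases in which any two elements commute or generate a three-dimensional simple algebra, and~\cite{ACEB,Cu} classify the algebras spanned by Pauli strings.

\subsection{Upper bounds}\label{ssec:upper}

Let $A$ be an abelian group of order $N$, and let $U=A\times\widehat A$. The \emph{Weyl matrices} $X_a$, for $a\in U$, act on $\C[A]$ by a translation followed by multiplication by a character. They are unitary, they form a basis of $M_N(\C)$, and $X_aX_b\in\C X_{a+b}$.

\begin{proposition}
Each algebra listed in Theorem~\ref{thm:main} has a closed basis.
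\end{proposition}

\begin{proof}
For $\so(p,q)$, take the elements $e_i\wedge e_j$ of an orthogonal frame. For $\sl(3,\R)$, take the joint eigenspaces of $\ad\operatorname{diag}(1,0,-1)$ and of the automorphism $E_{ij}\mapsto-E_{4-j,4-i}$. They are one-dimensional.

Let $P$ be induced by $v\mapsto-v$ on $A$, and scale $H=PX_b$ so that $H=H^\dagger=H^{-1}$. The conjugation $X\mapsto-HX^\dagger H$ preserves each line $\C X_a$. Its fixed vectors on the lines with $a\ne0$ give a closed basis of $\su(p,q)$, where $|p-q|=|\tr H|$. For $b=0$, this is the number of solutions of $2v=0$. It equals $1$ if $N$ is odd, and it can be any $2^j>1$ dividing $N$ if $N$ is even. If $X_b$ is a translation by an element outside $2A$, the trace is $0$.

If $A$ is an elementary $2$-group, then each line $\C X_a$ is preserved by complex conjugation, by transposition, and by every $\Ad X_b$. The real forms in item~4 are the fixed sets of involutions composed of these maps and a sign, so they inherit closed bases. Finally, if $B$ is a closed basis of a real form of a complex algebra, then $B\cup\ii B$ is a closed basis of that algebra over $\R$.
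\end{proof}

Next, let $n=md$ with $d$ a power of two. Let $\mathcal P\subset M_d(\HH)$ consist of the $4d^2$ products of a quaternion $1,i,j,k$ and a real Weyl matrix of an elementary $2$-group. Up to sign, $\mathcal P$ is a group of unitary matrices that pairwise commute or anticommute. Each is Hermitian or skew-Hermitian, and $2d^2+d$ of them are skew. Consider the block matrices
\[
aE_{ij}-a^\dagger E_{ji},\qquad b(E_{ii}\pm E_{jj}),\qquad bE_{ii},
\]
where $i\neq j$, $a,b\in\mathcal P$, and $b$ is skew. They span $\spp(n)$ and form a closed set. The only bracket that needs comment is that of two elements of the first kind in the same block. It equals $(ca^\dagger-ac^\dagger)E_{ii}+(c^\dagger a-a^\dagger c)E_{jj}$, where $c^\dagger a=\pm ca^\dagger$, so it is zero or of the second kind. The size of the set is
\begin{equation}\label{eq:sp}
\tbinom m2\bigl(4d^2+2(2d^2+d)\bigr)+m(2d^2+d)=n(4n-2d+n/d).
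\end{equation}

The other upper bounds come from counting the distinguished sets of~\cite[Sec.~1.1, Thm.~1.7, Sec.~3]{CG}. Let $\Delta^+$ be the set of positive roots. Those sets have at most $3|\Delta^+|$ elements for split algebras and for inner forms of types $A,D,E$, twice that number for complex algebras, and $21$ elements for compact $G_2$. Apart from $\so(p,q)$, the remaining forms have type $C_n$, $A_{2n-1}$, $F_4$, or $E_6$. Their sets contain at most $3|\Delta^+|$ elements, four more for each ``induced orthogonal pair'', and $48$ more in types $F_4$ and $E_6$. There are $\binom n2$ such pairs in the two classical types and $18$ in the two exceptional types.

Thus $\mu\le192=\frac{48}{13}\cdot52$ in type $F_4$, $\mu\le228$ for the real forms of $E_6$, and $\mu\le\frac52\dim\g_0$ for all other simple algebras. Taking unions over simple ideals gives the inequality of Theorem~\ref{thm:main}. We also have all the upper bounds in Table~\ref{tab}. The entry for $F_4$ will show that $\frac{48}{13}$ is optimal.

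\subsection{Preliminary results from structure theory}

We use the representation theory of $\sl(2,\C)$, the Jacobson--Morozov theorem, and Morozov's lemma~\cite[Ch.~X]{Kn}. The lemma says that if $[h,y]=2y\neq0$ and $h\in[y,\g]$, then $y$ and $h$ belong to an $\sl_2$-triple. The irreducible module of dimension $2\ell+1$ is said to have \emph{spin} $\ell$.

A complex simple Lie algebra $\s$ is \emph{$A_{n-1}$-graded} if it contains a copy of $\sl(n,\C)$ whose Cartan subalgebra has only $0$ and the roots of $\sl(n,\C)$ as weights on $\s$.

\begin{lemma}\label{lem:BM}
Let $\s$ be $A_{n-1}$-graded. If $n\ge3$, then $\s$ has type $A$, or else $n=3$, $\s=E_6$, and the zero weight space is $\so(8,\C)\oplus\C^2$. If $n=2$, then $\s$ is classical, or else $\s=E_7$ and the zero weight space is $E_6\oplus\C$.
\end{lemma}

For $n\ge3$ this is the finite-dimensional simple case of the theorem of Berman and Moody~\cite{BM}: the coordinate algebra is a matrix algebra or, for $n=3$, the octonions. For $n=2$, half the coroot is a minuscule coweight conjugate to its negative, and the claim is read off the highest roots.

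\section{Distinguished Bases}\label{sec:bases}

We prove here, by induction on $\dim\g_0$, that the list in Theorem~\ref{thm:main} is complete. Let $B$ be a closed basis. Call a subspace \emph{coordinate} if a subset of $B$ spans it. A proper nonzero coordinate ideal and its quotient both inherit closed bases, and then the induction hypothesis applies. So we assume that there is no such ideal, and call $B$ \emph{irreducible}. Each element of $B$ then has a nonzero component in every simple ideal of $\g$.

For $x,y\in B$, let $x\cdot y$ be the element of $B$ proportional to $[x,y]$, or $0$ if $[x,y]=0$.

\subsection{Reduction to symmetric bases}

\begin{lemma}\label{lem:ss}
Each $x\in B$ is nilpotent or semi-simple. If $x$ is semi-simple, then $B$ is the disjoint union of a set $Z_x$ that commutes with $x$ and a set $I_x$ that is permuted by $y\mapsto x\cdot y$. Every element of $Z_x$ has the form $y\cdot z$ with $y,z\in I_x$.
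\end{lemma}

\begin{proof}
Let $D=\ad x$, and let $I_x$ be the set of periodic points of $y\mapsto x\cdot y$ in $B$. Its span $V$ is the sum of the generalized eigenspaces of $D$ for nonzero eigenvalues, and $D$ is diagonalizable on $V$. If $V=0$, then $x$ is nilpotent. Otherwise $V+[V,V]$ is a coordinate ideal, hence equals $\g$. The nilpotent part of $D$ is a derivation that vanishes on $V$, so it is zero.

Each element of $B\setminus I_x$ is now $y\cdot z$ with $y,z\in I_x$, and we must show that $D$ kills it. For $a,b\in\Z$, put $y_a=D^ay$, $z_b=D^bz$, and $f(a,b)=[y_a,z_b]$. Then
\begin{equation}\label{eq:leib}
Df(a,b)=f(a+1,b)+f(a,b+1).
\end{equation}
Let $Q$ be the projection onto $\ker D$ along $V$. By~\eqref{eq:leib}, $Qf(a,-a)=(-1)^aQf(0,0)\neq0$. Since $Q$ is injective on the span of $B\setminus I_x$, we get $f(a,-a)=(-1)^af(0,0)$. Let $M$ be an even common period of $y$ and $z$. Then $f(a+M,b-M)$ is a constant multiple of $f(a,b)$, and the last identity shows that the constant is $1$. So $g(a)=(-1)^af(a+1,-a)$ is periodic. By~\eqref{eq:leib}, $g(a)-g(a-1)=Df(0,0)$ for all $a$. Hence $Df(0,0)=0$.
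\end{proof}

\begin{lemma}\label{lem:nil}
Suppose that $B$ has a nilpotent element. Then exactly one element $h\in B$ acts diagonally on $B$. After scaling, its eigenvalues (weights) are $0,\pm1$ or $0,\pm1,\pm2$. The elements of $B$ of weight zero are semi-simple. Every other element of $B$ forms an $\sl_2$-triple with multiples of $h$ and of a third element of $B$. For such a triple, each element of $B$ lies in a single isotypic component.
\end{lemma}

The proof is in Appendix~\ref{app:nil}. By the two lemmas, $B$ is nice:
\begin{equation}\label{eq:nice}
x\cdot y=x\cdot z\neq0\quad\Longrightarrow\quad y=z.
\end{equation}
Indeed, if $x$ is nilpotent, then $y$ and $z$ have the same spin and are not highest weight vectors.

\begin{definition}
A closed basis $B$ is {\bf symmetric} if there is an antilinear involution $*$ of $\g$, preserving $\g_0$ and permuting the lines of $B$, such that $[u,v]^*=[v^*,u^*]$ and $\langle u,v\rangle=\kappa(u,v^*)$ is an inner product for which $B$ is orthogonal.
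\end{definition}

In this case $\ad u^*$ is the adjoint of $\ad u$, so
\begin{equation}\label{eq:inv}
x\cdot y=z\neq0\quad\Longrightarrow\quad x^*\cdot z=y.
\end{equation}
The next lemma uses the moment map argument familiar from nice nilpotent algebras~\cite{Ni,LW}.

\begin{lemma}
If $\g_0$ has a nice basis, then it has a symmetric one.
\end{lemma}

\begin{proof}
Declare $B$ orthonormal, and let $\pi$ be the natural action of matrices on brackets. Take the orbit of the bracket under positive diagonal matrices of determinant one, and let $\omega$ have least norm in its closure. The determinant of the Killing form is constant on the orbit, so $\omega$ is semi-simple. Isomorphism classes of semi-simple brackets are open~\cite{NR}, so $\omega$ is isomorphic to the original bracket. The basis is still nice, and we replace the bracket by $\omega$.

The functional $T\mapsto\langle\pi(T)\omega,\omega\rangle$ vanishes on off-diagonal matrices by niceness, and on traceless diagonal matrices by minimality. For a derivation $\delta$, this gives $\|\pi(\delta^T)\omega\|^2=\langle\pi([\delta,\delta^T])\omega,\omega\rangle=0$. Hence $(\ad x)^T=\ad x^*$ for some $x^*\in\g_0$.

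By~\eqref{eq:nice}, the matrices $\ad x$ for $x\in B$ have disjoint supports. So $B$ is orthogonal for $\tr(\ad u\,(\ad v)^T)$. If $y\in B$ occurs in $x^*$, then the support of $(\ad y)^T$ lies in that of $\ad x$. Only $x$ can then occur in $y^*$, so $x^*$ is a multiple of $y$. Extend $*$ antilinearly.
\end{proof}

If the new basis is reducible, the induction hypothesis applies. So let $B$ be symmetric and irreducible. A semi-simple $x\in B$ commutes with $x^*$, because $\ker\ad x^*$ is the span of $Z_x$.

\begin{proposition}\label{prop:nil}
Suppose that $B$ has a nilpotent element.
\begin{enumerate}
\item If the weights are $0,\pm1$, then $\g_0$ has a symmetric basis that is reducible or has no nilpotent element.
\item Otherwise, every simple ideal of $\g$ is isomorphic to $\sl(3,\C)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:five}. In item~2, $h$ has real eigenvalues, so $\g_0$ has no compact ideal. Its simple ideals are then $\sl(3,\R)$, $\su(2,1)$, or $\sl(3,\C)$, all of which are listed. We may therefore assume that \emph{every element of $B$ is semi-simple}.

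\subsection{Cycles and root gradings}

Fix $x\in B$ and $D=\ad x$. A \emph{cycle} is an orbit of $y\mapsto x\cdot y$ in $I_x$, and we keep the notation $y_a=D^ay$. On the span of a cycle $C$ of length $k$, the eigenvalues of $D$ are the $k$ distinct $k$th roots of a nonzero number. The set $C^*$ is also a cycle, traversed in the opposite order.

\begin{lemma}\label{lem:cyc}
Let $y\in C$ and $z\in C'$, where $C$ and $C'$ are cycles. Either $[C,C']\subset\ker D$, or there is $v\in I_x$ such that $[y_a,z_b]\in\C v_{a+b}$ for all $a,b$. In both cases, the nonzero brackets $[y_a,z_b]$ with a given $a+b$ are proportional.
\end{lemma}

\begin{proof}
For $v\in I_x$, let $\varphi(a,b)$ be the coefficient of $v_{a+b}$ in $f(a,b)=[y_a,z_b]$. Suppose that $\varphi\neq0$. By~\eqref{eq:leib}, $\varphi(a,b)=\varphi(a+1,b)+\varphi(a,b+1)$. Shifting either variable by a common period multiplies $\varphi$ by a constant. So $\varphi$ is a combination of functions $s^at^b$, where $|s|$ and $|t|$ are fixed and $s+t=1$. Two distinct circles meet in at most two points, so
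\[
\varphi=c\,s^at^b+c'\,\bar s^a\bar t^b.
\]
If $\varphi$ has a zero, then $s\notin\R$, and the zero set is a coset of the kernel of $(a,b)\mapsto(s/\bar s)^a(t/\bar t)^b$. This kernel has index at least three, since $s$ and $1-s$ are not both imaginary. Different elements $v$ give functions with disjoint supports, so only one $v$ occurs.

If in addition some $f(a,b)$ were a nonzero element of $\ker D$, then by~\eqref{eq:leib} the same would hold along its whole antidiagonal. There $\varphi$ would vanish, forcing $s/t\in\R$ and hence $s\in\R$. This is a contradiction. The last claim follows from~\eqref{eq:leib} when $[C,C']\subset\ker D$.
\end{proof}

The main step is to produce automorphisms that preserve each line of $B$. They play the part of the coroots in~\cite{HV}, where a grading is given in advance.

\begin{proposition}\label{prop:sigma}
There is an inner automorphism $\sigma_x$ of $\g$ that preserves each line of $B$ and has fixed algebra $\ker D$. There is also $n\ge2$ such that every simple ideal $\s$ of $\g$ is $A_{n-1}$-graded, with zero weight space $\s\cap\ker D$. Moreover:
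\begin{enumerate}
\item If $n$ is prime and $C$ is any cycle, then the grading subalgebra can be chosen in the projection to $\s$ of the subalgebra generated by $C\cup C^*$.
\item If $n=2$, then the component of $x$ in $\s$ is a multiple of the coroot $h$, and $\sigma_x=\exp(\frac{\pi\ii}2\ad h)$ on $\s$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:sigma}.

\subsection{Identification of the simple ideals}

Let $G$ be the abelian group generated by the $\sigma_x$. It fixes no nonzero vector. Let $\s$ be a simple ideal of $\g$, and let $B_\s$ be the projection of $B$ to $\s$. This is a spanning set of eigenvectors of $G$. The corresponding simple ideal of $\g_0$ is either $\s$ viewed over $\R$, or a real form of $\s$ containing $B_\s$.

\paragraph{Exceptional types.}
By Lemma~\ref{lem:BM}, either $\s=E_6$ and $n=3$ for all $x$, or $\s=E_7$ and $n=2$ for all $x$. The derived algebra $\m$ of $\s\cap\ker\ad x$ is $\so(8,\C)$ or $E_6$, respectively. Choose noncommuting $v,v'\in Z_x$, and let $C$ be the cycle of $v'$ with respect to $v$. Then $C\cup C^*\subset Z_x$. By item~1 of Prop.~\ref{prop:sigma}, applied to $v$, the algebra $\m$ contains an $\sl(n,\C)$ that grades $\s$, and hence grades $\m$. This contradicts Lemma~\ref{lem:BM}.

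\paragraph{Type $A$.}
Let $\s=\sl(N,\C)$. The group $G$ acts on $M_N(\C)$ by conjugation and fixes only the scalars, so it acts projectively irreducibly on $\C^N$. Its eigenvectors in $M_N(\C)$ are therefore invertible, and its eigenspaces are lines. In a suitable basis these are the lines of the Weyl matrices of some group $A$ (see~\cite[Ch.~2]{EK}). The conjugation defining our real form preserves each of these lines.

For $\sl(N,\R)$ and $\su^*(N)$, the conjugation is an antilinear automorphism of $M_N(\C)$. The scalars $X_aX_bX_a^{-1}X_b^{-1}$ are then real, so $A$ is an elementary $2$-group and $N$ is a power of two.

For $\su(p,q)$, the conjugation is $X\mapsto-H^{-1}X^\dagger H$ with $H$ Hermitian. So $\Ad H$ sends $\C X_a$ to $\C X_{-a}$. Then $\Ad H^2$ preserves all the lines, and $H^2$ is a multiple of a Weyl matrix. Being positive definite, it is scalar, and we take $H^2=1$. Now
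\begin{equation}\label{eq:sig}
(p-q)^2=(\tr H)^2=\tr\Ad H=\sum_{2a=0}\chi(a),
\end{equation}
where $\Ad H(X_a)=\chi(a)X_a$ defines a character of $\{a\in U:2a=0\}$. Hence $|p-q|$ is $0$ or $|\{v\in A:2v=0\}|$. The latter is a power of two dividing $N$.

\paragraph{Types $B$, $C$, $D$.}
Let $\s$ be $\so(N,\C)$ with $N\ge7$, or $\spp(N/2,\C)$ with $N\geq4$. By Lemma~\ref{lem:BM}, $n=2$ for all $x$, so each $x\in B_\s$ is a multiple of a minuscule coweight. As a matrix, either $x^2$ is a nonzero scalar, or $\s$ is orthogonal and $x$ has rank two.

Suppose that some $x=e_1\wedge e_2$ has rank two. An element $y\in B_\s$ that does not commute with $x$ has the form $e_1\wedge v+e_2\wedge v'$ with $v,v'\perp e_1,e_2$. It is singular, so it has rank two, and the images of $x$ and $y$ meet in a line. This excludes $\so^*(N)$, where the images would be quaternionic subspaces. All other real forms are isomorphic to some $\so(p,q)$.

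Otherwise $\sigma_x=\Ad x$ for all $x\in B_\s$. These matrices pairwise commute or anticommute, have scalar squares, and act irreducibly. So $N$ is a power of two, and their products are multiples of the Weyl matrices of an elementary $2$-group. For a real form $\spp(p,q)\subset\su(2p,2q)$, the Hermitian adjoint preserves the lines of these products. By~\eqref{eq:sig}, $p=q$ or $pq=0$.

In every case the ideal is on the list of Theorem~\ref{thm:main}.

\section{Computation of $\mu$ for Compact Algebras}

It remains to prove the lower bounds in Table~\ref{tab}. Let $\g_0$ be compact and simple, and let $S$ be a closed spanning set that is minimal under inclusion. Minimality has the following consequence:
\begin{itemize}
\item[(M)] If a subset of $S$ generates $\g_0$, then its iterated brackets give all of $S$.
\end{itemize}

\subsection{Symmetries of a minimal set}

For $y\in S$ and $c\ge0$, let $V_c(y)$ be the subspace on which $(\ad y)^2=-c^2$. We call $c$ a \emph{frequency} of $y$ if $c>0$ and $V_c(y)\ne0$. Put $S_c(y)=S\cap V_c(y)$.

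\begin{lemma}\label{lem:height}
Each $y\in S$ is conjugate to $-y$, and can be scaled so that its set of frequencies is $\{1\}$ or $\{1,2\}$. We say accordingly that $y$ has height one or two. With this scaling:
\begin{enumerate}
\item $S_c(y)$ spans $V_c(y)$ for $c=1,2$.
\item The involution $\sigma_y=\exp(\pi\ad y)$ preserves each line of $S$, and $\tau_y=\exp(\frac\pi2\ad y)$ permutes these lines.
\item If $y$ has height two, then so does every $z\in S_1(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $(\ad y)^2$ is symmetric and nonpositive, and its powers send each $u\in S$ into finitely many lines. So $u=u_0+u_c$, with $u_0\in V_0(y)$ and $u_c\in V_c(y)$ for a single $c$. If nonzero, both $u_c$ and $[y,u]$ lie in $S_c(y)$ up to scale. This proves item~1.

Let $z\in S_c(y)$, $z'=[y,z]/c$, and $y'=[z,z']$. Then $y'$ commutes with $y$. Since $(\ad z)^3y$ is a nonzero multiple of $[z,y]$, the bracket $[z,y']$ is a nonzero multiple of $z'$. Rotating by $\exp(t\ad y)$ shows that $y',z,z'$ are, up to scale, a standard basis of an $\su(2)$. Also $y=y_0+\lambda y'$, where $\lambda\neq0$ and $y_0$ commutes with this $\su(2)$.

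Since $S$ is distinguished, every $y\in S$ belongs to such a triple $y,y_2,y_3$. So $y$ is conjugate to $-y$. Scale the triple so that spin $\ell$ contributes the frequencies $\ell,\ell-1,\dots$. Suppose that a spin $\ell\notin\{0,\frac12,1,2\}$ occurs, and take $u\in S_{\ell-1}(y)$ with a nonzero component of spin $\ell$. Then $[y_2,u]$ has nonzero components of the two frequencies $\ell$ and $|\ell-2|$, which is impossible. So the frequencies lie in $\{\frac12,1,2\}$. The $(-1)$-eigenspace of a nontrivial involution generates $\g_0$. Thus $V_{1/2}(y)$, if nonzero, generates $\g_0$. It commutes with $V_2(y)$, which is then zero. This gives the scaling.

With that scaling, $S_1(y)$ generates $\g_0$. Its lines are preserved by $\sigma_y$ and permuted by $\tau_y$, so (M) gives item~2. For item~3, write $y=y_0+\lambda y'$ as above. If $y_0=0$, then $z$ is conjugate to a multiple of $y$. Otherwise $\sigma_z$ fixes $y_0$ and preserves $\R y$, so it fixes $y'$. Hence $y'\in V_2(z)$.
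\end{proof}

For $y$ of height two, let $\s_y$ be the subalgebra generated by $V_2(y)$. It is spanned by elements of $S$. Call $y$ \emph{long} if it is conjugate to the coroot of a long root. Then $\s_y\cong\su(2)$ is the corresponding root subalgebra, and all its nonzero elements are long up to scale.

Let $L$ be the set of long elements of $S$. For $y,z\in L$, the bracket $[y,z]$ equals $\tau_yz$ or lies in $\s_y$. So $L$ is closed, and $S=L$ as soon as $L$ spans $\g_0$.

\subsection{Sets of long elements}

\begin{proposition}\label{prop:long}
Suppose that $S=L$. Then $|S|\ge3|\Delta^+|$ if $\g_0$ is simply laced, and $|S|\ge21$ if $\g_0=G_2$. The case $\g_0=F_4$ does not occur.
\end{proposition}

\begin{proof}
Let $X=\{\s_y:y\in S\}$. Distinct members meet trivially, so $|S|\ge3|X|$. Each $\s\in X$ determines an involution $\sigma_\s$. These involutions commute and preserve every member of $X$.

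Let $\s\ne\s'$. Then $\sigma_\s$ fixes a nonzero vector of $\s'$. A maximal torus of the fixed algebra of $\sigma_\s$ containing this vector normalizes both subalgebras. So they are the root subalgebras of long roots $\alpha$ and $\alpha'$. If $\alpha\perp\alpha'$, they commute. Otherwise they generate an $\su(3)$, and we call them \emph{adjacent}. In that case $\sigma_{\s'}$ acts on $\s$ as the half-turn about the coroot of $\alpha$. We call this line an \emph{axis} of $\s$.

For $y\in S\cap\s$ orthogonal to the axis, $\tau_y$ acts on the torus as the reflection in $\alpha$. Hence the third root subalgebra of the $\su(3)$ lies in $X$ and has involution $\sigma_\s\sigma_{\s'}$. Moreover, the three are conjugate under symmetries of $S$. The adjacency graph is connected, so all members of $X$ have the same number of axes.

Suppose that this number is one. Then the axes commute pairwise, so $X$ consists of long root subalgebras for a single maximal torus. They span $\g_0$, so all roots are long and $|X|=|\Delta^+|$.

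Suppose instead that neighbors $\s_1,\s_2$ give different axes of $\s$. These are orthogonal, since the half-turns commute. If $\s_1$ and $\s_2$ commuted, then $\sigma_{\s_2}$ would fix the projection of $\s_1$ to $\s$, which is the first axis. So they are adjacent, and $\sigma_{\s_1}\sigma_{\s_2}$ provides a third axis. Thus there are $3|X|$ axes, and they span $\g_0$. Two nonorthogonal axes are coroots of $\alpha,\alpha'$ as above, and the third coroot of their $\su(3)$ is again an axis. So the axes are the lines of a simply laced root system of rank $\dim\g_0$ with no component $A_1$. This gives $3|X|\ge\frac32\dim\g_0$, which proves the first two claims.

Let $\g_0=F_4$. If two members of $X$ commute, the product of their involutions has fixed algebra $\so(9)$. Its $(-1)$-eigenspace is spanned by elements of $S$ but contains no long element, which is a contradiction. Otherwise the $\sigma_\s$ and the identity form a group. Each $\sigma_\s$ has trace $-4$, so averaging gives $52-4|X|\ge0$. But $3|X|\ge52$.
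\end{proof}

\subsection{The algebras $\su(n)$ and $\spp(n)$}

Let $\mathbb F$ be $\C$ or $\HH$. For $W\subset\mathbb F^n$, let $\kk(W)$ be $\su(W)$ or $\spp(W)$, respectively. Dimensions and ranks are taken over $\mathbb F$. We may assume that $n$ is not a power of two, since otherwise the table gives $\dim\g_0$.

By Lemma~\ref{lem:height}, an element $y$ of height one has eigenvalues $\pm\ii/2$, and $\sigma_y=\Ad y$. An element of height two has eigenvalues $0,\pm\ii$, and $\sigma_y=\Ad(1-2P_y)$, where $P_y$ is the orthogonal projection onto its image. If all elements have height one, they pairwise commute or anticommute and act irreducibly, which forces $n$ to be a power of two.

So an element $y\in S$ of least rank $d$ has height two. Let $W$ be its image. The elements of $S\cap\kk(W)$ span a nonzero ideal in the fixed algebra of $\sigma_y$, so they span $\kk(W)$. They are invertible on $W$ by the choice of $d$. The preceding paragraph, applied to a minimal closed spanning subset of them, shows that $d$ is a power of two.

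Each $z\in S_1(y)$ has the form $T-T^\dagger$, where $T:W\to W^\perp$ is a partial isometry. Let $W_0\subset W$ be its initial space.

\paragraph{Case 1: $W_0\ne W$ for some $z$.}
Some element of $S\cap\kk(W)$ is negated by $\sigma_z$. It is invertible on $W$, so $\dim W_0=d/2$. Thus $z$ also has rank $d$, and $S$ spans $\kk(W')$, where $W'$ is the image of $z$. Take elements of $S\cap\kk(W)$ and of $S\cap\kk(W')$ that preserve $W_0$. Their bracket is supported on $W_0$, so it vanishes by the choice of $d$. The restrictions of either family to $W_0$ span all skew-Hermitian maps of $W_0$. Hence $\mathbb F=\C$ and $d=2$. So $y$ and $z$ are long, and $W'=W_0\oplus\C f$ with $f\perp W$.

Let $u\in S_1(y)$ be not long. It maps $W$ isometrically onto a plane $W''\perp W$. It commutes or anticommutes with $1-2P_z$, which is not scalar on $W$, so $f\in W''$. The map $\tau_u$ carries $\su(W)$ to $\su(W'')$. The span of $L$ is thus a subalgebra containing $\su(W)$, $\su(W')$, and $\su(W'')$, and so it contains $u$. Therefore $L$ spans $V_1(y)$ and hence $\g_0$. Prop.~\ref{prop:long} gives $|S|\ge3\binom n2$.

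\paragraph{Case 2: every $T$ is an isometry of $W$.}
For $z,z'\in S_1(y)$, the map $1-2P_z$ is scalar on $W$, and hence on $z'W$. So $zW$ and $z'W$ are equal or orthogonal. We obtain $\mathbb F^n=W_1\oplus\dots\oplus W_m$, with $W_1=W$, $n=md$, and $m\ge3$. The set $S$ contains three disjoint families:
\begin{enumerate}
\item For $i<j$, the elements of $S_1(y)$ and their brackets give isometries $W_i\to W_j$ that span the off-diagonal block $(i,j)$.
\item The nonzero brackets of these isometries are nonzero on both $W_i$ and $W_j$. They span the block-diagonal part of $\kk(W_i\oplus W_j)$.
\item The images of $S\cap\kk(W)$ under the maps $\tau_z$ span each $\kk(W_i)$.
\end{enumerate}
For $\spp(n)$, counting dimensions gives~\eqref{eq:sp} as a lower bound. This decreases with $d$, and $d$ is a power of two dividing $n$, so the table entry follows. For $\su(n)$ we have $d\ge2$, and
\[
|S|\ge(4d^2-1)\tbinom m2+m(d^2-1)=3\tbinom n2+\tfrac12m(d-1)\bigl(m(d+1)-2d+1\bigr)>3\tbinom n2.
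\]

\subsection{The exceptional algebras}

We list the coweights that take the value $1$ or $2$ on the highest root and are conjugate to their negatives. In Bourbaki's numbering, height one occurs only for $\omega_7$ in $E_7$. Those of height two that are not long are as follows:
\[
\begin{array}{c|c|c|c|c|c}
\g_0&F_4&E_6&E_7&E_8&E_7\\ \hline
y&\omega_4&\omega_1+\omega_6&\omega_6&\omega_1&\omega_2\\ \hline
\s_y&\so(9)&\so(10)&\so(12)&\so(16)&\su(8)
\end{array}
\]
In each case $V_1(y)$ is an irreducible real $\s_y$-module. In the first four cases, $y$ is a matrix of rank two in $\s_y=\so(k)$, and we say that $y$ has \emph{spin type}. By Prop.~\ref{prop:long}, we may assume that $S\neq L$. In particular, $G_2$ is settled.

\begin{lemma}\label{lem:notspan}
If $y\in S$ has height two and is not long, then $L\cap\s_y$ does not span $\s_y$.
\end{lemma}

\begin{proof}
Take $z\in S_1(y)$. If $\sigma_z$ were trivial on $\s_y$, it would be trivial on $V_1(y)$ by irreducibility, and so on $\g_0$. If $L\cap\s_y$ spans $\s_y$, it therefore contains some $u\in V_1(z)$. Then $[z,u]=\tau_zu$ is a long element of $V_1(y)$. By irreducibility $L$ spans $V_1(y)$, and so $S=L$.
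\end{proof}

This excludes $\omega_2$ in $E_7$, because there every nonzero element of $V_2(y)=\C^7\subset\su(8)$ is long. For $y$ of spin type, let $R_y$ be the set of elements of $S\cap\s_y$ of rank two. They all have spin type and the same involution $\sigma_y$.

\begin{lemma}\label{lem:R}
The set $R_y$ spans $\so(k)$.
\end{lemma}

\begin{proof}
Write $y=e_1\wedge e_2$. Each $u\in S_2(y)$ has the form $e_1\wedge v+e_2\wedge v'$, with $v,v'\perp e_1,e_2$. Since $u$ has at most two frequencies, either it has rank two, or it is long and $v,v'$ are orthonormal. By Lemma~\ref{lem:notspan}, the first case occurs. So we may assume that $e_1\wedge e_3$ and $e_2\wedge e_3$ lie in $R_y$.

Let $u$ be long. Then $\sigma_u$ is conjugation by the map that is $-1$ on the span $E$ of $e_1,e_2,v,v'$ and $1$ on $E^\perp$. It preserves the line of $e_1\wedge e_3$, so $e_3\perp E$ or $e_3\in E$. If $e_3\perp E$, brackets give $e_3\wedge v$ and $e_3\wedge v'$, and then $e_1\wedge v$ and $e_2\wedge v'$, as elements of $R_y$. If $e_3\in E$, then $\tau_uy$ is proportional to $v\wedge v'=e_3\wedge e_4$ for some $e_4\in E$, and brackets give all $e_i\wedge e_j$ with $i,j\le4$. In both cases $u$ lies in the span of $R_y$.

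So this span contains $[y,\so(k)]$. The same holds for every element of $R_y$, and the span is an ideal.
\end{proof}

The set $S$ has an element of height two. Otherwise $\g_0=E_7$, and each element spans the center of its centralizer. The involutions would then separate the elements of $S$, making $S$ a basis, contrary to Section~\ref{sec:bases}.

For any $y_0$ of height two, $S_1(y_0)$ consists of elements of height two, and by (M) they are not all long. Applying this twice, we find $y$ and $z\in S_1(y)$, both of spin type. The element $\tau_zy$ also has spin type, and its involution is $\tau_z\sigma_y\tau_z^{-1}=\sigma_z\sigma_y$. So $R_y$, $R_z$, and $R_{\tau_zy}$ are disjoint. By Lemma~\ref{lem:R}, $S$ has at least $3\binom k2$ elements of spin type. For $E_6$, $E_7$, $E_8$ this gives $135$, $198$, $360$, and each is at least $3|\Delta^+|$. For $F_4$ it gives $108$, and we need one more fact.

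\begin{proposition}\label{prop:f4}
If $\g_0=F_4$, then $|L|\ge84$.
\end{proposition}

The proof is in Appendix~\ref{app:f4}. It gives $\mu(F_4)=192$, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:compact}.

\appendix

\section{Proof of Lemma~\ref{lem:nil}}\label{app:nil}

\emph{Diagonal elements.}
Let $y\in B$ be nilpotent. By Jacobson--Morozov, $y$ lies in the coordinate subspace $[y,[y,\g]]$, so $y=y\cdot(y\cdot f)$ for some $f\in B$. Scale $h_y=[y,f]$ so that $[h_y,y]=2y$. By Morozov's lemma, $h_y$ is the neutral element of a triple containing $y$.

Its eigenvalues are integers, so its cycles have length at most two. Each $z\in I_{h_y}$ is thus $z_j+z_{-j}$, with weights $\pm j$ for a single $j>0$. The element $(\ad y)^jz$ is a multiple of a basis element, and has only the weights $3j$ and $j$. If $z_{-j}\ne0$, it therefore equals $(\ad y)^jz_{-j}$. So the weight space $\g(j)=(\ad y)^j\g(-j)$ is coordinate, which rules out cycles of length two. Hence $h_y$ acts diagonally, and $(y,h_y,f)$ is a triple.

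\emph{Uniqueness.}
Let $\mathfrak a$ be the real span of the elements of $B$ that act diagonally. The form $\kappa$ is positive definite on $\mathfrak a$. An element $y\in B$ is nilpotent exactly when its $\mathfrak a$-weight $\nu$ is nonzero. In that case $\kappa(h_y,a)=\kappa(y,f)\nu(a)$ for $a\in\mathfrak a$, so $h_y$ spans the line dual to $\nu$.

If the sum of two nonproportional weights were a weight, $B$ would contain three coplanar elements. So the elements whose weights are nonzero multiples of $\nu$ generate a coordinate ideal. Irreducibility gives $\dim\mathfrak a=1$, and we let $h\in B$ span $\mathfrak a$. If $0<j<j'$ are weights of $h$, then $2h/j'$ has integer eigenvalues, so $j'=2j$.

\emph{Isotypic components.}
Fix a triple $(y,h_y,f)$ with $y$ of positive weight; this is no loss, by symmetry. On $\g(j)$, consider $\ad y\,\ad f$ if $j>0$, and $\ad f\,\ad y$ if $j\le0$. This operator maps lines of $B$ to lines of $B$ or to zero. It is diagonalizable, with nonnegative eigenvalues that determine the spin. So its image is spanned by elements of $B$, and these are eigenvectors. This settles $j\ne0$, where the operator is invertible.

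Let $v\in B\cap\g(0)$ lie outside the image, and let $Q$ be the projection onto the invariants of the triple. The vectors $Qv$, for all such $v$, are linearly independent, and $Q$ kills the rest of $B$. By Lemma~\ref{lem:ss}, $v=z\cdot z'$ with $z,z'$ of opposite nonzero weights. These generate irreducible modules $M,M'$ with weight bases $z_i,z'_i$ taken from $B$. The pairing $Q[\cdot,\cdot]$ on $M\times M'$ is invariant and nonzero, hence nondegenerate. So each $Q[z_i,z'_{-i}]$ is a nonzero multiple of $Qv$, and each $[z_i,z'_{-i}]$ is a multiple of $v$. The bracket then maps the invariant tensor of $M\otimes M'$ to a nonzero multiple of $v$. Thus $v$ is invariant.\qed

\section{Proof of Prop.~\ref{prop:nil}}\label{app:five}

Let $B_j$ be the set of elements of $B$ of weight $j$. Make $B$ orthonormal, and rescale the inner product so that the unit vector $h$ has the stated weights. Then $[y,y^*]=jh$ for $y\in B_j$.

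\medskip
\emph{Proof of item 1.}
Take $y\in B_1$, and let $\vartheta=\exp(\frac{\pi}{\sqrt2}\ad(y-y^*))$ be the Weyl element of its triple. Only spins $0$ and $1$ occur. So $\vartheta$ is a unitary involution of $\g$ that preserves $\g_0$ and commutes with $*$. By Lemma~\ref{lem:nil}, it acts by signs on $B_0$, and it exchanges the lines of $B_1$ with those of $B_{-1}$. Put
\[
B'=B_0\cup\{z\pm\vartheta z:z\in B_1\}.
\]
For signs $\epsilon,\epsilon'$, the bracket $[z+\epsilon\vartheta z,z'+\epsilon'\vartheta z']$ equals $\epsilon'(u+\epsilon\epsilon'\vartheta u)$, where $u=[z,\vartheta z']$ is a multiple of an element of $B_0$. For $v\in B_0$, we have $[v,z+\epsilon\vartheta z]=[v,z]\pm\vartheta[v,z]$. So $B'$ is closed, and it is symmetric.

Suppose that $B'$ is irreducible and has a nilpotent element. Let $h'\in B'$ act diagonally on $B'$. Since $h$ is not nilpotent, $[h',h]=0$, and so $h'\in B_0$. Since $[h,z+\vartheta z]=z-\vartheta z$, the element $h'$ has the same eigenvalue on both vectors $z\pm\vartheta z$. So it acts diagonally on $B$, and $h'=h$. But $h$ is not diagonal on $B'$.

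\medskip
\emph{Proof of item 2.}
Put $\rho(u,v)=\|[u,v]\|$. Let $v\in B_j$ have spin $\ell$ for the triple of $y\in B_1$, or of $z\in B_2$. Then, respectively,
\[
\rho(y,v)^2=\tfrac12(\ell-j)(\ell+j+1),\qquad \rho(z,v)^2=2(\ell-\tfrac j2)(\ell+\tfrac j2+1).
\]
In particular, $\rho(s,y)\in\{0,1,\sqrt3\}$ for $s\in B_0$. Since $\ad s$ is normal, $\rho(s,v)=\rho(s,v^*)$.

Suppose that $s\in B_0$ does not commute with some $z\in B_2$. Then $s=\pm\frac12[z',z^*]$ with $z'\in B_2$, and $[s,y]=\pm\frac12[z',[z^*,y]]$. Hence
\begin{equation}\label{eq:one}
\rho(s,y)=1\quad\text{for all }y\in B_1.
\end{equation}
Let $\m$ be the centralizer of $\g(2)+\g(-2)$ in $\g(0)$. It is a coordinate ideal of $\g(0)$.

Call two elements of $B_1$ \emph{neighbors} if they do not commute. Fix $y\in B_1$. By~\eqref{eq:inv}, its neighbors are the $|B_2|$ elements $v=y^*\cdot z$ with $z\in B_2$. Fix one of them, and let $t=y^*\cdot v$. Then $\rho(y^*,v)=\rho(t,y)=\sqrt3$, so $t\in\m$ by~\eqref{eq:one}. Thus $(\ad y^*)^2$ embeds $\g(2)$ in $\m$.

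Let $y'\in B_1$ commute with $y$, and put $s=y^*\cdot y'$. Then $\rho(y^*,y')=\rho(s,y)=1$. We also have $\rho(s,v)=1$. This follows from~\eqref{eq:one} if $[s,z]\ne0$, and from $\rho(s,v)=\rho(s,y^*)$ if $[s,z]=0$. If $y'$ commuted with $v$, the Jacobi identity would give
\[
\sqrt3\,\rho(t,y')=\|[[y^*,v],y']\|=\|[v,[y^*,y']]\|=1,
\]
which is impossible. So every non-neighbor of $y$ is a neighbor of $v$, and $|B_1|-|B_2|\le|B_2|$.

The non-neighbors of $y$ correspond bijectively to the $s\in B_0$ with $\rho(s,y)=1$. By~\eqref{eq:one}, these include the $|B_2|$ elements $z^*\cdot z'$ with $z'\in B_2$, none of which lies in $\m$. We conclude that $|B_1|=2|B_2|$, that the neighbor graph is complete bipartite, and that $\rho(s,y)\ne1$ for all $s\in B\cap\m$ and $y\in B_1$.

Hence each $s\in B\cap\m$ sends an element of $B_1$ to a neighbor or to zero. A bracket of two such elements has the same property, but it also preserves the two sides of the graph. So it kills $\g(\pm1)$ and $\g(\pm2)$, and vanishes. Thus $\m$ is an abelian ideal of the reductive algebra $\g(0)$, and is central in it.

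Let $\s$ be a simple ideal of $\g$. Its highest root has weight $2$, so at most two simple roots have positive weight, and the center of $\s(0)$ has dimension at most two. This center contains $\m\cap\s$, and also the component of $h$, which is not in $\m$. So $1\le\dim\s(2)\le\dim(\m\cap\s)\le1$, and two simple roots have weight one. Since $|B_1|=2|B_2|$, we get $\dim\s(1)=2$ for every $\s$. There is then no simple root of weight zero, and $\s\cong\sl(3,\C)$.\qed

\section{Proof of Prop.~\ref{prop:sigma}}\label{app:sigma}

\emph{Step 1: a torus.}
Let $C$ be a cycle of length $k$, let $y\in C$, and put $u_d(C)=[y_d,y^*]$. Then $u_0(C)=0$. By~\eqref{eq:inv}, $u_1(C)$ is a nonzero multiple of $x$. So $[C,C^*]\subset\ker D$ by Lemma~\ref{lem:cyc}.

If $y\cdot v=z$ with $y,z\in I_x$, then $y_d\cdot v$ is $z_d$ or $0$. This is Lemma~\ref{lem:cyc} if $v\in I_x$, and it is clear if $v\in Z_x$. With~\eqref{eq:inv}, it shows that for any $z\in I_x$ both terms of
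\[
[u_d(C),z]=[y_d,[y^*,z]]-[y^*,[y_d,z]]
\]
are multiples of $z_d$. So $u_d(C)$ acts on each cycle as a multiple of $D^d$. If $u_d(C)\ne0$, the multiple is nonzero on $C$, again by~\eqref{eq:inv}.

Write $y=\sum_{j\in\Z/k}e_j$, where $De_j=\lambda\zeta^je_j$ and $\zeta=e^{2\pi\ii/k}$. The $e_j$ are orthogonal and have equal norms, which we scale to $1$. Since $[C,C^*]\subset\ker D$, we have $[e_i,e_j^*]=0$ for $i\ne j$. So
\begin{equation}\label{eq:ud}
u_d(C)=\sum_j(\lambda\zeta^j)^d\alpha_j,\qquad\text{where }\alpha_j=[e_j,e_j^*].
\end{equation}
Let $\t$ be the span of all the $u_d(C)$, or equivalently of all the $\alpha_j$. It acts diagonally on the vectors $e_j$ of all cycles. These generate $\g$, so $\t$ is abelian. The real span $\t_\R$ of the $\alpha_j$ is Euclidean under $\kappa$, and we identify it with its dual. Then $e_j$ has weight $\alpha_j$, and $e_j,\alpha_j,e_j^*$ span an $\sl(2,\C)$.

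Consequently, for each weight $\beta$ of $\t$, the number $2(\alpha_j,\beta)/(\alpha_j,\alpha_j)$ is an integer, and the reflection of $\beta$ in $\alpha_j$ is a weight. If $(\alpha_j,\beta)<0$, then $\ad e_j$ is injective on the $\beta$-weight space. If $(\alpha_j,\beta)>0$, the same holds for $\ad e_j^*$. Let $\Psi$ be the set of weights of cycles, that is, of weights that do not vanish on $x$.

\medskip
\emph{Step 2: a rotation.}
Let $\beta$ be a weight of a cycle $C'$. We have $\sum\alpha_j=0$, and $x$ is a combination of the $\alpha_j$. So some $(\alpha_j,\beta)$ is negative, and $[C,C']\ne0$.

Suppose that $u=u_d(C)$ and $u'=u_d(C')$ are nonzero. We claim that they are proportional. This follows from~\eqref{eq:nice} if $u$ acts nontrivially on $C'$, or $u'$ on $C$. Otherwise, take $y\in C$ and $z\in C'$ with $v=y\cdot z\neq0$. Then $v$ is a sum of eigenvectors of $\ad u$ with nonzero eigenvalues, and likewise for $u'$. So $u\cdot v=y_d\cdot z$ and $u'\cdot v=y\cdot z_d$ are nonzero. They are equal by Lemma~\ref{lem:cyc}, and~\eqref{eq:nice} applies.

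Since $u_{k+1}(C)$ is proportional to $x$, the length of $C'$ divides $k$. So all cycles have length $k$. Thus $\t$ has an orthogonal basis of elements $u_d\in B$, with $d$ in a subset of $\Z/k$. Define $w$ by $wu_d=\zeta^{-d}u_d$. It is unitary and has simple eigenvalues. By~\eqref{eq:ud}, $w\alpha_j=\alpha_{j+1}$ in every cycle. So the $w$-orbits in $\Psi$ are the sets of weights of cycles, and each has $k$ elements.

Since $[e_0^*,e_j]=0$, the integers $a_j=2(\alpha_j,\alpha_0)/(\alpha_0,\alpha_0)$ are nonpositive for $j\ne0$. They satisfy $a_j=a_{-j}$ and $\sum a_j=0$. Hence
\[
a=2\delta_0-\delta_i-\delta_{-i}\qquad\text{for some }i=i(C)\ne0.
\]
So the weights of $C$ form orthogonal affine diagrams of type $A$, one for each coset of $\langle i\rangle$. On each we may write $\alpha_{j+li}=\varepsilon_l-\varepsilon_{l+1}$, with $w^i\varepsilon_l=\varepsilon_{l+1}$. The squared norm of the component of $\alpha_0$ along $u_d$ is proportional to $2-\zeta^{id}-\zeta^{-id}$. Therefore $w^i$ is the identity on the orthogonal complement of the $\alpha_j$.

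\medskip
\emph{Step 3: if $\beta\in\Psi$, then $\beta-w^j\beta\notin\Psi$.}
Suppose that $\gamma=\beta-w^j\beta$ is the weight of an eigenvector $v$ of some cycle. Let $e$ be an eigenvector of weight $\beta$ in a cycle $C$. Since $(\gamma,\beta)>0$, the vector $e'=[e^*,v]$ is nonzero. It has weight $-w^j\beta$, and by Lemma~\ref{lem:cyc} it lies in the span of a single cycle $C'$. Now $[e,e']$ is nonzero of weight $\gamma$, so it is outside $\ker D$. On the other hand, the eigenvector of weight $w^j\beta$ in $C$ has a nonzero bracket with $e'$, and this lies in $\ker D$. This contradicts Lemma~\ref{lem:cyc}.

\medskip
\emph{Step 4: pairs of orbits.}
Let $\beta$ be a weight of $C'$ with $|\beta|\le|\alpha_0|$, and suppose that $-\beta$ is not a weight of $C$. The integers $n_j=2(\alpha_j,\beta)/(\alpha_j,\alpha_j)$ are at least $-1$, and they sum to zero on each affine diagram. At least one is negative.

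Suppose that only one is negative. Then the projection of $\beta$ to the span of the $\alpha_j$ is a sum of cyclically consecutive $\varepsilon_l$ in one diagram. So $\beta-w^i\beta$ has the form $\varepsilon_l-\varepsilon_{l'}$. This is a weight, being a reflected image of some $\alpha_j$, and it does not vanish on $x$. That contradicts Step~3.

So at least two of the $n_j$ equal $-1$. The corresponding brackets have distinct $D$-eigenvalues, so $[C,C']\not\subset\ker D$. By Lemma~\ref{lem:cyc}, these eigenvalues $\lambda\zeta^j+\beta(x)$ all have the same modulus. A point on one circle lies at a given distance from at most two points of a concentric circle. Hence \emph{exactly two} of the $n_j$ equal $-1$, and $\sum n_j^2\in\{4,6\}$.

Since $w$ has simple eigenvalues, Parseval's identity gives
\[
\sum_j(w^j\alpha_0,\beta)^2=\sum_j(w^j\alpha_0,\alpha_0)(w^j\beta,\beta),
\quad\text{that is,}\quad
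\frac{|\alpha_0|^2}{|\beta|^2}\sum_jn_j^2=\sum_ja_ja'_j,
\]
where $a'$ belongs to $C'$. The right side is $4$, $6$, or $8$, and it is $8$ only if $i(C)=i(C')=k/2$. The ratio $|\alpha_0|^2/|\beta|^2$ is an integer, because some $n_j$ equals $-1$. So it is $1$ or $2$.

If the ratio is $2$, then $i(C')=k/2$. The orbit of $\beta$ contains two elements $\beta_1,\beta_2$ with $(\alpha_0,\beta_l)=-|\beta|^2$, and they are orthogonal. Comparing norms gives $-\alpha_0=\beta_1+\beta_2=\beta_1-w^{k/2}\beta_2$, which contradicts Step~3. So all elements of $\Psi$ have the same length.

We have also shown that $[C,C']\subset\ker D$ only if the two cycles have opposite weights. By Lemma~\ref{lem:ss}, $\ker D$ is then the zero weight space. Hence $\Psi$ is the set of all nonzero weights, and it is a simply laced root system.

\medskip
\emph{Step 5: the type of $\Psi$.}
Every $w$-orbit meets every irreducible component, by Step~2. So $w$ permutes the components transitively. Let there be $s$ of them, each of rank $r$ and Coxeter number $n$. Then $s$ divides $k$.

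A root $\beta$ makes an angle of $120^\circ$ with exactly $2n-4$ roots. The orbit of $-\beta$ contains none of these, and by Step~4 every other orbit contains two. So there are $n-1$ orbits, and $srn=k(n-1)$. It follows that $n-1$ divides $r$. But $r\le n-1$, with equality only in type $A$. Thus each component is $A_{n-1}$, and $k=sn$.

On one component, $w^s$ has order $n$, simple eigenvalues, and no fixed vector. Its eigenvalues are therefore the nontrivial $n$th roots of unity. It has the form $\pm p$ for a permutation $p$ of $n$ letters. If it is $p$, then $p$ is an $n$-cycle. If it is $-p$, then $p$ has two fixed points and at most two cycles, so $n=2$. In both cases we can label the roots $\varepsilon_l-\varepsilon_{l'}$, with $l,l'\in\Z/n$, so that $w^s\varepsilon_l=\varepsilon_{l+1}$.

The character $\varepsilon_l-\varepsilon_{l'}\mapsto e^{2\pi\ii(l-l')/n}$ extends to a $w$-invariant character of the root lattice of $\Psi$. Let $\sigma_x\in\exp(\ad\t)$ act on the weight spaces by this character. It is trivial on $\ker D$, and it acts on each cycle by a scalar other than $1$.

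The nonzero weights of a simple ideal $\s$ form one component of $\Psi$. Eigenvectors $e$ whose weights form a base of this component generate, with the $e^*$, a copy of $\sl(n,\C)$ by Serre's relations. Its projection grades $\s$. If $n$ is prime, the weights of any one cycle contain such a base, which gives item~1. Item~2 is immediate from the construction.\qed

\section{Proof of Prop.~\ref{prop:f4}}\label{app:f4}

By Prop.~\ref{prop:long}, $S\neq L$. Take $y$ and $z\in S_1(y)$ of spin type. The involutions $\sigma_z$ and $\sigma_z\sigma_y$ both have trace $20$. They agree on $\s_y=\so(9)$ and are opposite on $V_1(y)$, so $\sigma_z$ has trace $20$ on $\so(9)$. It is therefore conjugation by a reflection of $\R^9$. Thus $\so(9)=\so(8)\oplus W$, where $W=\R^8$ is negated by $\sigma_z$.

Elements of $S$ span $W$. For $v,v'\in S\cap W$, the bracket $[[v,v'],v]$ is proportional to the component of $v'$ orthogonal to $v$. By Gram--Schmidt, $S$ contains an orthonormal basis $e_1,\dots,e_8$ of $W$, and so it contains every $e_a\wedge e_b\in\so(8)$.

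By Lemma~\ref{lem:R}, the elements $J\in R_z\cap\so(8)$ span $\so(8)$. Each acts on $W\subset V_1(J)$ as a complex structure. The bracket $[J,e_a\wedge e_b]$ is zero if $Je_a=\pm e_b$. Otherwise it is long, and its image is the span of $e_a,e_b,Je_a,Je_b$. Its involution preserves each line $\R e_c$, so this span is a coordinate subspace of $W$. Intersecting two such spans with the same $a$ shows that the plane of $e_a$ and $Je_a$ is coordinate. So $J$ is a signed perfect matching of $\{1,\dots,8\}$.

Call a set of four indices a \emph{block} if it supports a long element of $S$. Every pair $\{a,b\}$ is an edge of some $J$, since the $J$ span $\so(8)$. For each of the other three edges $\{c,d\}$ of $J$, the element $[J,e_a\wedge e_c]$ shows that $\{a,b,c,d\}$ is a block. So there are at least $28\cdot3/6=14$ blocks.

For each block, $L$ spans one of the two ideals of the corresponding $\so(4)$. If $a$ lies in the block, then $\tau_{e_a}$ acts on $\so(8)$ as conjugation by the reflection in $e_a$, and exchanges the two ideals. So each block supports at least six elements of $L$, and $|L|\ge84$.\qed

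\end{document}
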